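\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{The Itai-Zehavi conjecture for vertex-transitive graphs with small codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Itai and Zehavi conjectured that every $d$-connected graph has, for every root $r$, a family of $d$ spanning trees in which the $d$ paths from any vertex to $r$ are internally disjoint. We prove the conjecture exactly for all connected vertex-transitive graphs of sufficiently large degree $d$ with codegrees at most $d/(\log d)^{100}$, and in particular for those of girth at least five. No expansion is assumed, and the number of vertices is unrestricted. We also prove the conjecture for all $d$-regular graphs with the same codegree bound in which sets of size at most $d^4$ expand mildly and no cut of fewer than $d^5/\log d$ edges separates two larger sets. The proofs combine the local lemma with a matroid form of Haxell's theorem.
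\end{abstract}

\maketitle

\section{Introduction}

By Menger's theorem, each vertex of a $d$-connected graph can be joined to a given root by $d$ internally disjoint paths. The theorem treats one vertex at a time, and it is natural to ask whether the paths can be chosen consistently for all vertices. Spanning trees $T_1,\dots,T_d$ rooted at $r$ are \emph{independent spanning trees} (\emph{ISTs}) if, for each $v\ne r$, the $d$ paths from $v$ to $r$ in these trees are distinct and internally vertex-disjoint.

\begin{conjecture}[Itai and Zehavi~\cite{IZ}]\label{conj:IZ}
Every $d$-connected graph contains $d$ ISTs rooted at any prescribed vertex.
\end{conjecture}

The conjecture has been proved for $d\le 4$~\cite{CM,CLY,IR,IZ} and for planar graphs~\cite{Huck}. In general, Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK} obtained $\Omega(d/(\log n)^2)$ ISTs in $n$-vertex graphs by packing connected dominating sets, a method which must lose a logarithmic factor~\cite{CGK}.

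Beyond this, research has followed two lines. The first is motivated by fault-tolerant broadcasting. It constructs ISTs in individual interconnection networks, such as hypercubes~\cite{YTCW} and bubble-sort networks~\cite{KPHWC}; see the survey~\cite{CWF}. Many of these networks are Cayley graphs with bounded codegrees, and each construction relies on the structure of the family at hand.

The second line concerns random and pseudorandom graphs. Answering a question of Dragani\'c and Krivelevich~\cite{DK}, Hollom, Lichev, Mond, Portier and Wang~\cite{HLMPW} proved an asymptotic form of the conjecture for $G(n,p)$ and for random $d$-regular graphs when the average degree is $\omega(\log n)$. In sparser random regular graphs they found $\lfloor d/4\rfloor$ ISTs for most roots. Independently, Dragani\'c, Frankston, Krivelevich, Pokrovskiy and Yepremyan~\cite{DFKPY} obtained the exact result for $G(n,p)$ with $C\log n/n\le p\le 0.99$. They also found $(1-o(1))d$ ISTs in $(n,d,\lambda)$-graphs with $d/\lambda=\omega(\log d)$ and $d=o(n/(\log n)^2)$. The host graphs in this second line are all strong expanders, which the networks in the first line typically are not.

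Our first result gives the exact number of trees for a general class of symmetric graphs, with no expansion hypothesis. The \emph{codegree} of two distinct vertices is the number of their common neighbours.

\begin{thm}\label{thm:trans}
There is an absolute constant $d_0$ with the following property. Let $G$ be a connected vertex-transitive graph of degree $d\ge d_0$ in which all codegrees are at most $d/(\log d)^{100}$. Then, for every vertex $r$, the graph $G$ contains $d$ ISTs rooted at $r$.
\end{thm}

As the connectivity is at most $d$, Conjecture~\ref{conj:IZ} holds for these graphs. Theorem~\ref{thm:trans} applies to every connected Cayley graph of large degree without $4$-cycles. In large degree it also covers hypercubes, tori, star graphs, pancake graphs and all connected Cayley graphs of symmetric groups generated by transpositions. The number of vertices may be arbitrarily large in terms of $d$, and the graph may be long and thin, like the product of a fixed graph with a long cycle.

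Our second result replaces symmetry by the absence of small bottlenecks.

\begin{thm}\label{thm:reg}
There is an absolute constant $d_0$ with the following property. Let $G=(V,E)$ be a $d$-regular graph with $d\ge d_0$ in which all codegrees are at most $d/(\log d)^{100}$. Suppose that
\begin{equation}\label{eq:iso}
e(S,V\setminus S)\ge \frac{d}{\log d}\,\min\{|S|,d^4\}\qquad\text{for all $S\subseteq V$ with $|S|\le |V|/2$.}
\end{equation}
Then, for every vertex $r$, the graph $G$ contains $d$ ISTs rooted at $r$.
\end{thm}

Condition~\eqref{eq:iso} holds whenever the second largest eigenvalue is at most $(1-2/\log d)d$, but it is much weaker than any spectral gap. For instance, it allows the graph to be bisected by removing $d^5$ edges, however many vertices there are.

We do not settle Conjecture~\ref{conj:IZ} in general, and our proofs need both the large degree and the codegree bound. We have not optimised the exponents $100$ and $4$.

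\subsection{Outline of the proofs.}
The last step of the proof follows the scheme of~\cite{HLMPW} and~\cite{DFKPY}. We find $d$ disjoint connected sets, which we call \emph{cores}, one through each neighbour of the root. A vertex with no neighbour in some core reaches that core in two steps, and a matching ensures that its first steps are distinct. The difficulty is to construct the cores without expansion or a union bound over the graph, and to do so in such a way that every vertex can use all $d$ of its edges.

\step{Connecting the cores.}
We begin with $d$ sparse random sets of \emph{seeds}, and join the seeds in each set by paths of length at most five. Connectivity is not a local property, so the local lemma cannot choose these paths. Instead, we choose them as a base of a graphic matroid in which no two elements conflict (Lemma~\ref{lem:link}). For this, it suffices that deleting a set $Y$ of vertices creates far fewer than $|Y|/d$ large pieces.

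\step{The reserve.}
The paths just chosen are not random, and they could fill the neighbourhood of a vertex and destroy its matching. We therefore keep them out of a sparse set $F$, the \emph{reserve}, in which every vertex has many neighbours. Afterwards, we add vertices of $F$ to the cores at random, which produces a perfect matching at every vertex (Theorem~\ref{thm:reserve}).

\step{Finding a reserve.}
A random sparse set need not be a reserve, since in a huge graph it may contain an entire vertex cut. To repair it, we run the connecting argument with more than $d$ auxiliary sets of seeds. This time the paths may cross the random set, but they may use only four of its vertices in each neighbourhood. Removing these vertices from the random set leaves a reserve. This works under~\eqref{eq:iso}, and in vertex-transitive graphs whose balls grow quickly. If the growth of balls stalls, then every cut is detected inside a single ball, and no repair is needed.

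\subsection{Notation and terminology.}
Graphs are finite and simple, and $G=(V,E)$ has $n$ vertices. We write $N(S)$ for the set of vertices outside $S$ with a neighbour in $S$, and $N[v]=N(v)\cup\{v\}$. A vertex is \emph{adjacent to} a set if it has a neighbour in that set. The ball of radius $t$ around $x$ is $B_t(x)$. Logarithms are natural, and we omit rounding where it does not matter.

Throughout, $d$ is larger than a suitable absolute constant, and
\[
\ell=\log d,\qquad \gamma=\ell^5,\qquad \lambda=\frac{d}{\gamma^{20}},\qquad W=\frac{d^2}{4\lambda}=\frac{d\gamma^{20}}{4}.
\]
We call $G$ \emph{admissible} if it is connected and $d$-regular, and all its codegrees are at most $\lambda$. For $Z\subseteq V$, a \emph{$Z$-block} is a nonempty union of components of $G-Z$. We write $b(Z)$ for the largest number of pairwise disjoint $Z$-blocks, each with at least $W$ vertices.

\subsection{Organisation of the paper.}
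Section~\ref{sec:prelim} collects the general tools, and Section~\ref{sec:link} contains the connecting argument. In Section~\ref{sec:reserve} we construct the ISTs from a reserve. In Section~\ref{sec:find} we find reserves and deduce Theorems~\ref{thm:trans} and~\ref{thm:reg}. Section~\ref{sec:end} lists open questions.

\section{General preliminaries}\label{sec:prelim}

\step{Probabilistic tools.}
We use the following two standard results; see~\cite{AS}.

\begin{lemma}[Chernoff bound]\label{lem:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,a]$. If $\mathbb EX\ge\mu$, then $\Prob(X\le\mu/2)\le e^{-\mu/(8a)}$. If $\mathbb EX\le\mu$, then $\Prob(X\ge2\mu)\le e^{-\mu/(3a)}$.
\end{lemma}

\begin{lemma}[Local lemma]\label{lem:LLL}
Consider finitely many events, each of probability at most $q$ and each determined by a subset of a family of independent random variables. Suppose that each event shares variables with at most $\Delta$ others, and that $eq(\Delta+1)\le1$. Then, with positive probability, none of the events occurs.
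\end{lemma}

\step{Bases without conflicts.}
The next lemma follows from the theorem of Aharoni and Berger~\cite{AB} on matroids and simplicial complexes, combined with a domination bound for independence complexes (see Meshulam~\cite{Mes}). For completeness, we give a direct proof by the alternating-tree method of Haxell~\cite{Hax}.

\begin{lemma}\label{lem:base}
Let $M$ be a matroid and let $\Gamma$ be a graph on its ground set. Suppose that, for every set $T$ of elements, the elements with no $\Gamma$-neighbour in $T$ form a set of rank at least $\rk M-|T|/2$. Then some base of $M$ is independent in $\Gamma$.
\end{lemma}

\begin{proof}
Call a set \emph{good} if it is independent in both $M$ and $\Gamma$. Let $m$ be the largest size of a good set, and suppose that $m<\rk M$. Consider a good set $J$ of size $m$ and elements $e_1,\dots,e_t$, where $t\ge0$. Let $A_j$ be the set of neighbours of $e_j$ in $J$, and put $J_j=J\setminus(A_1\cup\dots\cup A_{j-1})$. We call $(J;e_1,\dots,e_t)$ a \emph{configuration} if
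\begin{enumerate}[(a)]
\item $A_j\neq\varnothing$ for all $j<t$,
\item no $e_j$ has a neighbour in $\{e_1,\dots,e_{j-1}\}\cup A_1\cup\dots\cup A_{j-1}$, and
\item no $e_j$ is spanned by $J_j$.
\end{enumerate}
By (b), the sets $A_j$ are disjoint, so $t\le m+1$. Choose a configuration for which $(|A_1|,\dots,|A_t|,\infty)$ is lexicographically least.

Suppose that $t=0$ or $A_t\ne\varnothing$. Then $T=\{e_1,\dots,e_t\}\cup A_1\cup\dots\cup A_t$ has size at most $2\sum_j|A_j|$. The elements with no neighbour in $T$ therefore have rank at least $\rk M-\sum_j|A_j|>|J_{t+1}|$. One of them is not spanned by $J_{t+1}$, and appending it gives a smaller configuration, a contradiction.

Hence $t\ge1$ and $A_t=\varnothing$. By (b) and (c), $e_t\notin J$. The set $J+e_t$ is independent in $\Gamma$, so it contains a circuit $C$ of $M$, which meets $A_1\cup\dots\cup A_{t-1}$ by (c). Let $j$ be least with $C\cap A_j\neq\varnothing$, and pick $a\in C\cap A_j$. Then $J'=J-a+e_t$ is a good set of size $m$. For $i\le j$ we have $C\subseteq J_i+e_t$, so $J_i-a+e_t$ and $J_i$ have the same span. Moreover, $e_t$ is adjacent to none of $e_1,\dots,e_j$. Thus $(J';e_1,\dots,e_j)$ is a configuration with neighbour sets $A_1,\dots,A_{j-1},A_j-a$, which again contradicts minimality.
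\end{proof}

\section{Choosing and connecting the seeds}\label{sec:link}

We first choose many disjoint sets, each of which can be reached from everywhere in two steps and in many ways.

\begin{lemma}\label{lem:seeds}
Let $G$ be admissible, and let $P,Q_1,Q_2\subseteq V'\subseteq V$. Suppose that every vertex of $V'$ has at least $d/(20\gamma)$ neighbours in each of $P$, $Q_1$ and $Q_2$. Let $d\le k\le d\gamma^7$ and $\theta=d/(\gamma^4k)$. Then there are disjoint sets $D_1,\dots,D_k\subseteq P$ such that
\begin{enumerate}[\upshape(i)]
\item every vertex has at most $2d/\gamma$ neighbours in $D_1\cup\dots\cup D_k$, and
\item for all $x\in V'$, $i\in[k]$ and $j\in\{1,2\}$, at least $\theta d$ neighbours of $x$ in $Q_j$ are adjacent to $D_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p=1/(\gamma k)$. Independently, let each vertex of $P$ join one of the sets or none of them, joining each $D_i$ with probability $p$. By Lemma~\ref{lem:chernoff}, (i) fails at a given vertex with probability at most $e^{-d/(3\gamma)}$. A given vertex has at least $\ell$ neighbours in a given $D_i$ with probability at most $(dp)^{\ell}\le\gamma^{-\ell}$.

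Fix $x$, $i$ and $j$. There are at least $d^2/(500\gamma^2)$ walks $xuz$ with $u\in Q_j$ and $z\in P\setminus\{x\}$, and each $z$ ends at most $\lambda$ of them. Since $p\ge1/(d\gamma^8)$, Lemma~\ref{lem:chernoff} shows that fewer than $pd^2/(1000\gamma^2)$ of these walks end in $D_i$ with probability at most $e^{-\gamma^{10}/4000}$.

Each of these bad events has probability at most $d^{-7}$ and shares variables with at most $d^6$ others. By Lemma~\ref{lem:LLL}, we can avoid them all. Then (i) holds, and the number of neighbours counted in (ii) is at least $pd^2/(1000\gamma^2\ell)\ge\theta d$.
\end{proof}

Given disjoint sets $D_1,\dots,D_k$, we call their elements \emph{seeds}. A \emph{link of colour $i$} is a path with two distinct ends in $D_i$ and at most four interior vertices. In the next lemma, links must avoid the set $O$ and may use the rest of $H$ only sparingly.

\begin{lemma}\label{lem:link}
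Let $G$ be admissible, $O\subseteq H\subseteq V$, $k\ge d$ and $\theta\in(0,1]$. Let $D_1,\dots,D_k$ be disjoint nonempty sets with union $D$. Suppose that the following hold.
\begin{enumerate}[\upshape\textbf{L\arabic*}]
\item\label{L1} Every vertex of $D\cup(V\setminus H)$ has at most $3d/\gamma$ neighbours in $H$ and at most $3d/\gamma$ neighbours in $D$.
\item\label{L2} For every $i$, every vertex of $V\setminus O$ has at least $\theta d$ neighbours outside $H$ that are adjacent to $D_i$.
\item\label{L3} Whenever $Y\subseteq V$ and $O\subseteq Z\subseteq H$, we have
$\displaystyle b(Y\cup Z)\le1+\frac{\theta|Y|}{100k}+\frac{|Z\setminus O|}{100kd^2}$.
\end{enumerate}
Then there is a family of links such that
\begin{enumerate}[\upshape(i)]
\item for each $i$, the set $D_i$ and the links of colour $i$ form a connected subgraph $U_i$ of $G$,
\item the interiors of the links are pairwise disjoint and avoid $O$,
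\item every seed is an end of at most $\gamma$ links, and
\item every vertex has at most four neighbours in $H$ that are interior vertices of links.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each seed $\lfloor\gamma\rfloor$ \emph{ports}. An \emph{element} is a link whose interior avoids $O$, together with a port at each of its ends. The elements are the edges of a multigraph on $D$; let $M$ be its graphic matroid. Join two distinct elements in $\Gamma$ if they share a port, or share an interior vertex, or have interior vertices $x\in H$ and $x'\in H$, one in each, with a common neighbour. We show that $\rk M=|D|-k$ and that Lemma~\ref{lem:base} applies. A base that is independent in $\Gamma$ then satisfies (i)--(iv).

Fix a set $T$ of elements. Let $X$ be the set of their interior vertices outside $H$. Let $Z$ consist of $O$ and all vertices of $H$ that have a common neighbour with (in particular, are equal to) a vertex of $H$ interior to an element of $T$. Call a seed \emph{full} if $T$ uses all its ports, and let $f_i$ be the number of full seeds in $D_i$. Then
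\begin{equation}\label{eq:sizes}
|X|\le4|T|,\qquad |Z\setminus O|\le4d^2|T|,\qquad \sum_i f_i\le\frac{3|T|}{\gamma}.
\end{equation}
Call a link \emph{available} if its interior avoids $X\cup Z$ and neither end is full. With a suitable choice of ports, an available link has no $\Gamma$-neighbour in $T$. Partition $D_i$ into \emph{classes}, namely the components of the multigraph formed by the available links, and let $q_i$ be the number of classes. It suffices to prove that
\begin{equation}\label{eq:deficiency}
\sum_{i=1}^k(q_i-1)\le|T|/2.
\end{equation}
Indeed, the case $T=\varnothing$ gives $\rk M=|D|-k$, and the general case is then the hypothesis of Lemma~\ref{lem:base}.

\step{Territories.}
An \emph{$i$-route} from a vertex $x$ is a walk $xuz$ in which $u\notin H\cup X$ and $z\in D_i$ is not full. Let $Y_i$ consist of $X$ and the vertices outside $Z$ with no $i$-route. By~\ref{L2}, a vertex of the latter kind has at least $\theta d$ neighbours that lie in $X$ or are adjacent to a full seed of $D_i$. At most $|X|+df_i$ vertices are of this form, so counting edges gives $|Y_i|\le|X|+(|X|+df_i)/\theta$. By~\eqref{eq:sizes} and $k\ge d$,
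\begin{equation}\label{eq:Y}
\sum_i|Y_i|\le 9k|T|/\theta .
\end{equation}

Let $x,x'\notin Y_i\cup Z$ be equal or adjacent, with $i$-routes $xuz$ and $x'u'z'$. If $z\ne z'$, then the walk along $z,u,x,x',u',z'$ contains an available link from $z$ to $z'$. In either case, $z$ and $z'$ lie in the same class. Define the \emph{territory} of a class of $D_i$ to be the set of vertices outside $Y_i\cup Z$ with an $i$-route ending in that class. We have just shown that the nonempty territories are disjoint $(Y_i\cup Z)$-blocks.

\step{Most territories are large.}
Call a seed $z$ \emph{crowded} if there are at least $d^2/4$ walks $zux$ with $u,x\notin H$ and $\{u,x\}\cap X\ne\varnothing$. By~\ref{L1}, the number of such walks from all seeds together is at most $2|X|\cdot3d^2/\gamma$. Hence at most $96|T|/\gamma$ seeds are crowded.

Suppose that $z\in D_i$ is neither full nor crowded. By~\ref{L1}, there are at least
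\[
(d-3d/\gamma)^2-d^2/4-d\ge d^2/2
\]
walks $zux$ with $u,x\notin H\cup X$ and $x\ne z$. They have at least $d^2/(2\lambda)\ge W$ distinct ends $x$, and each such $x$ has an $i$-route to $z$. So the class of $z$ has a territory of size at least $W$.

It follows that all but at most $b(Y_i\cup Z)$ classes of $D_i$ contain a full or crowded seed. By~\ref{L3}, \eqref{eq:sizes} and~\eqref{eq:Y},
\[
\sum_i(q_i-1)\le\frac{99|T|}{\gamma}+\frac{\theta}{100k}\sum_i|Y_i|+\frac{|Z\setminus O|}{100d^2}\le\Big(\frac{99}{\gamma}+\frac{9}{100}+\frac4{100}\Big)|T|,
\]
which proves~\eqref{eq:deficiency}.
\end{proof}

\section{ISTs in graphs with a reserve}\label{sec:reserve}

\begin{definition}
A set $F\subseteq V$ is a \emph{reserve} if
\begin{enumerate}[\upshape\textbf{R\arabic*}]
\item\label{R1} every vertex has between $d/(3\gamma)$ and $2d/\gamma$ neighbours in $F$, and
\item\label{R2} $b(F\cup Y)\le1+|Y|/(d\gamma^5)$ for every $Y\subseteq V$.
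\end{enumerate}
\end{definition}

Both main theorems will be deduced from the following statement.

\begin{theorem}\label{thm:reserve}
If an admissible graph $G$ has a reserve, then $G$ contains $d$ ISTs rooted at any prescribed vertex.
\end{theorem}

\begin{proof}
Fix a reserve $F$ and a root $r$ with neighbours $s_1,\dots,s_d$. Every vertex other than $r$ has at most $\lambda+1$ neighbours in $N[r]$.

\step{Phase 1. Building the cores.}
Split $F$ into three parts uniformly at random. By Lemmas~\ref{lem:chernoff} and~\ref{lem:LLL}, there is an outcome in which every vertex has at least $d/(18\gamma)$ neighbours in each part. Removing $N[r]$ from the parts gives disjoint sets $P,R,R_0\subseteq F\setminus N[r]$, in each of which every vertex other than $r$ has at least $d/(20\gamma)$ neighbours.

Put $H=F\cup N[r]$. Apply Lemma~\ref{lem:seeds} with $V'=V\setminus\{r\}$, $Q_1=V\setminus H$, $Q_2=R$ and $k=d$, so that $\theta=\gamma^{-4}$. Then add $s_i$ to $D_i$ for each $i$. We record that
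\begin{equation}\label{eq:R}
\text{every $w\ne r$ has, for every $i$, at least $\theta d$ neighbours in $R$ that are adjacent to $D_i$.}
\end{equation}

We now apply Lemma~\ref{lem:link} with $O=H$. Conditions~\ref{L1} and~\ref{L2} follow from~\ref{R1} and Lemma~\ref{lem:seeds}, as $r\notin D\cup(V\setminus H)$. For~\ref{L3}, note that~\ref{R2} gives $b(H\cup Y)-1\le(|Y|+d+1)/(d\gamma^5)$. If the integer on the left is positive, then $|Y|\ge d+1$. In all cases, therefore,
\[
b(H\cup Y)-1\le\frac{2|Y|}{d\gamma^5}\le\frac{\theta|Y|}{100d}.
\]
Let $C_i$ be the vertex set of the resulting graph $U_i$. The seeds lie in $H$ and the interiors of the links do not. Hence $C_1,\dots,C_d$ are disjoint connected sets avoiding $R\cup R_0$, and $C_i\cap N[r]=\{s_i\}$.

\step{Phase 2. Enlarging the cores.}
Give each $u\in R$ an independent uniformly random colour $c(u)\in[d]$. Let $C_i^+$ be the union of $C_i$ and the set of $u\in R$ that have colour $i$ and are adjacent to $D_i$. The sets $C_i^+$ are again disjoint. Define the \emph{depth} of $x\in C_i$ to be its distance from $r$ in $G[C_i\cup\{r\}]$, and give the vertices of $C_i^+\setminus C_i$ infinite depth.

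Let $v\neq r$. We say that $i$ is \emph{visible} at $v$ if $v=s_i$ or $v$ is adjacent to $C_i^+$. In this case we define a parent $p_i(v)$. We set $p_i(s_i)=r$. Otherwise, $p_i(v)$ is a neighbour of $v$ in $C_i^+$ of least depth, with ties broken by a fixed order of $V$. If $v\in C_i^+$, then $i$ is visible at $v$, and $p_i(v)$ is $r$ or a vertex of $C_i$ of smaller depth than $v$.

The parents of $v$ defined so far are distinct. Let $A_v$ be the set of the remaining neighbours of $v$, and let $I_v$ be the set of colours not visible at $v$. Then $r\notin A_v$. Since no vertex of $R_0$ is a parent,
\begin{equation}\label{eq:mv}
|A_v|=|I_v|\ge|N(v)\cap R_0|\ge d/(20\gamma).
\end{equation}
Let $K_v$ be the bipartite graph with parts $A_v$ and $I_v$ in which $w$ and $i$ are joined if $w$ is adjacent to $C_i^+$.

\begin{claim}
With positive probability, $K_v$ has a perfect matching for every $v\ne r$.
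\end{claim}

\begin{proof}
Fix $v$ and condition on the colours of the vertices in $R\cap N[v]$. These determine $A_v$ and $I_v$; put $m=|A_v|$. By Hall's theorem, if $K_v$ has no perfect matching, then there are nonempty sets $A\subseteq A_v$ and $I\subseteq I_v$ with $|A|+|I|=m+1$ and no edge between them. Let $a=\min\{|A|,|I|\}$. The larger set has size at least $m/2$ and omits $a-1$ elements of its part. So, given $a$, there are at most $2d^{2a}$ choices for $(A,I)$.

Fix $A$ and $I$. By~\eqref{eq:R}, for each $w\in A$ and $i\in I$ there are at least $\theta d-\lambda-1\ge\theta d/2$ vertices of $R\setminus N[v]$ adjacent to both $w$ and $D_i$. A vertex outside $N[v]$ has at most $\lambda$ neighbours in $A$. Hence there are at least $|A||I|\theta d/(2\lambda)$ pairs $(u,i)$, with $u\in R\setminus N[v]$, for which $c(u)=i$ would create an edge between $A$ and $I$. By independence and~\eqref{eq:mv}, the probability that there is no such edge is at most
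\[
\exp\Big(-\frac{|A||I|\theta}{2\lambda}\Big)\le\exp\Big(-\frac{a\gamma^{15}}{80}\Big).
\]
Thus $K_v$ has no perfect matching with probability at most $\sum_{a\ge1}2d^{2a}e^{-a\gamma^{15}/80}\le e^{-\gamma}$. This event is determined by the colours in $B_2(v)$, so it shares variables with at most $d^5$ of the others. Lemma~\ref{lem:LLL} finishes the proof.
\end{proof}

\step{Phase 3. Completing the ISTs.}
Fix a perfect matching in each $K_v$, and for $i\in I_v$ let $p_i(v)$ be the vertex matched to $i$. Now $p_1(v),\dots,p_d(v)$ are distinct neighbours of $v$. Starting from any vertex and following $p_i$, we reach $C_i^+\cup\{r\}$ within two steps, and then descend in depth to $r$. Hence the edges $vp_i(v)$ form a spanning tree $T_i$.

Consider the path from $v$ to $r$ in $T_i$. All its interior vertices after $p_i(v)$ lie in $C_i^+$, and we claim that none of them is a neighbour of $v$. If $i$ is visible at $v$, this is because they have smaller depth than $p_i(v)$. Otherwise, $C_i^+$ contains no neighbour of $v$ at all. So the $d$ paths from $v$ begin with distinct neighbours of $v$, and their remaining interior vertices lie in the disjoint sets $C_i^+\setminus N(v)$. Thus $T_1,\dots,T_d$ are ISTs.
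\end{proof}

\section{Proofs of Theorems~\ref{thm:trans} and~\ref{thm:reg}: finding a reserve}\label{sec:find}

\subsection{Spread walks}

\begin{definition}
Let $1\le L\le\ell^2$. A \emph{spread walk of length $L$} assigns to each $x\in V$ a random sequence $x=X_0,X_1,\dots,X_L$ in which consecutive vertices are equal or adjacent. We require that, for each $j\in[L]$, the matrix $(\Prob_x(X_j=y))_{x,y\in V}$ is doubly stochastic with entries at most $1/d$.
\end{definition}

We say that the walk \emph{hits} $Y$ if $X_j\in Y$ for some $j\in[L]$. Since the matrices are doubly stochastic,
\begin{equation}\label{eq:hit}
\sum_{x\in V}\Prob_x(\text{the walk hits }Y)\le L|Y|.
\end{equation}

\begin{lemma}\label{lem:F0}
Given a spread walk on an admissible graph, there is a set $F_0\subseteq V$ such that every vertex $x$ has between $d/(2\gamma)$ and $2d/\gamma$ neighbours in $F_0$ and satisfies $\Prob_x(\text{the walk hits }F_0)\le2/\ell^3$.
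\end{lemma}

\begin{proof}
Put each vertex in $F_0$ independently with probability $1/\gamma$. Consider the events that $x$ has too few or too many neighbours in $F_0$, and the events that $\Prob_x(X_j\in F_0)>2/\gamma$. By Lemma~\ref{lem:chernoff}, each has probability at most $e^{-d/(8\gamma)}$. Each is determined by the choices in $B_L(x)$, so it shares variables with $e^{O(\ell^3)}$ others. Now apply Lemma~\ref{lem:LLL}, and note that $2L/\gamma\le2/\ell^3$.
\end{proof}

The next lemma repairs $F_0$ when the graph has no small bottleneck.

\begin{lemma}\label{lem:repair}
Let $G$ be an admissible graph with a spread walk. Suppose that every $S\subseteq V$ with $|S|\le n/2$ satisfies at least one of
\[
\textup{(a)}\ \ \sum_{x\in S}\Prob_x(X_L\notin S)\ge\frac{|S|}{\ell},\qquad\qquad \textup{(b)}\ \ e(S,V\setminus S)\ge\frac{d^5}{\ell}.
\]
Then $G$ has a reserve.
\end{lemma}

\begin{proof}
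Take $F_0$ from Lemma~\ref{lem:F0}. Apply Lemma~\ref{lem:seeds} with $V'=V$, $P=Q_1=Q_2=V\setminus F_0$ and $k=d\gamma^7$, so that $\theta=\gamma^{-11}$.

\step{Step 1: Connecting the auxiliary seeds.}
We apply Lemma~\ref{lem:link} with $H=F_0$ and $O=\varnothing$. Conditions~\ref{L1} and~\ref{L2} are immediate. To check~\ref{L3}, let $Y\subseteq V$ and $Z\subseteq F_0$, and consider disjoint $(Y\cup Z)$-blocks of size at least $W$. All but at most one of them have size at most $n/2$.

Let $A$ be one of these blocks that satisfies (a). A walk from $A$ that ends outside $A$ hits $Y$ or $F_0$, so
\[
\sum_{x\in A}\Prob_x(\text{the walk hits }Y)\ge\frac{|A|}{\ell}-\frac{2|A|}{\ell^3}\ge\frac{|A|}{2\ell}.
\]
By~\eqref{eq:hit}, such blocks have total size at most $2\ell L|Y|\le\gamma|Y|$, so there are at most $\gamma|Y|/W$ of them. Every edge leaving a block ends in $Y\cup Z$, so at most $\ell(|Y|+|Z|)/d^4$ blocks satisfy (b). Therefore
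\[
b(Y\cup Z)\le1+\frac{4|Y|}{d\gamma^{19}}+\frac{\ell(|Y|+|Z|)}{d^4}\le1+\frac{|Y|}{100d\gamma^{18}}+\frac{|Z|}{100d^3\gamma^7},
\]
which is~\ref{L3}. Let $U_1,\dots,U_k$ be the resulting connected graphs, and obtain $F$ from $F_0$ by removing all interior vertices of the links. By Lemma~\ref{lem:link}(iv), $F$ satisfies~\ref{R1}. Moreover, every $U_j$ is a subgraph of $G-F$.

\step{Step 2: Verifying~\ref{R2}.}
Fix $Y\subseteq V$. By Lemma~\ref{lem:link}(ii) and (iii), the degrees of a vertex in $U_1,\dots,U_k$ sum to at most $\gamma+2$. Also, each vertex lies in at most one $D_j$. By averaging, some $j$ satisfies
\[
|Y\cap D_j|+\sum_{y\in Y}\deg_{U_j}(y)\le s,\qquad\text{where }s=\frac{(\gamma+3)|Y|}{d\gamma^7}.
\]
Consider disjoint $(F\cup Y)$-blocks of size at least $W$. The graph $U_j-Y$ has at most $1+s$ components, and a block meeting $D_j$ contains one of them. So at most $1+s$ of the blocks meet $D_j$.

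Now let $x$ lie in a block $A$ that misses $D_j$. The vertex $x$ has at least $\theta d$ neighbours $u\notin F_0$ adjacent to $D_j$. If such a $u$ is not in $Y$, then $u\in A$. Its neighbours in $D_j$ lie in neither $A$ nor $F$, so they lie in $Y$. Thus $x$ has at least $\theta d$ neighbours in $Y\cup N(Y\cap D_j)$, a set of size at most $|Y|+ds\le2|Y|$. Counting edges, the blocks missing $D_j$ have total size at most $2|Y|/\theta$. Altogether,
\[
b(F\cup Y)\le1+s+\frac{2\gamma^{11}|Y|}{W}\le1+\frac{|Y|}{d\gamma^5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
By~\eqref{eq:iso}, $G$ is connected, so it is admissible. A single step of the simple random walk is a spread walk, and for it the sum in (a) equals $e(S,V\setminus S)/d$. Hence~\eqref{eq:iso} gives (a) when $|S|\le d^4$, and (b) otherwise. The result follows from Lemma~\ref{lem:repair} and Theorem~\ref{thm:reserve}.
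\end{proof}

\subsection{Vertex-transitive graphs}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
By Theorem~\ref{thm:reserve}, it suffices to find a reserve. Write $\beta_t=|B_t(x)|$, which does not depend on $x$. The \emph{geodesic walk of radius $t$} from $x$ chooses $y\in B_t(x)$ uniformly at random, follows a uniformly random shortest path from $x$ to $y$, and then stays at $y$ until time $t$. At each time, the transition matrix of this walk is invariant under automorphisms. Its column sums are therefore equal, and so it is doubly stochastic.

Let $\rho$ be the least positive integer such that $\beta_\rho\ge d^6$ or $\beta_{\rho+3}\le1.01\beta_\rho$. Then $\rho=O(\ell)$. Let $X_1$ be a uniformly random neighbour of $X_0$, and continue from $X_1$ by the geodesic walk of radius $\rho$. This defines a spread walk of length $L=\rho+1$, and $\Prob_x(X_L=y)\le1/\beta_\rho$ for all $x$ and $y$.

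\step{Case 1: $\beta_\rho\ge d^6$.}
We verify the hypothesis of Lemma~\ref{lem:repair}. If $|S|\le d^6/2$, then $\Prob_x(X_L\in S)\le1/2$ for all $x$, so (a) holds.

For $d^6/2<|S|\le n/2$, we use the standard averaging argument for isoperimetry in transitive graphs (compare~\cite{BS,CSC}). Put $h=\lceil2|S|/d^6\rceil\le4|S|/d^6$ and $t=h(2\rho+1)$. Either $B_t(x)=V$, or $B_t(x)$ contains $h$ disjoint balls of radius $\rho$ centred along a shortest path. In both cases $\beta_t\ge2|S|$. So the geodesic walk of radius $t$ from any vertex of $S$ ends outside $S$, and therefore visits $N(S)$, with probability at least $1/2$. As its transition matrices are doubly stochastic, $|S|/2\le t|N(S)|$. Hence
\[
e(S,V\setminus S)\ge|N(S)|\ge\frac{d^6}{8(2\rho+1)}\ge d^5,
\]
and (b) holds.

\step{Case 2: $\beta_{\rho+3}\le1.01\beta_\rho$.}
We show that the set $F=F_0$ from Lemma~\ref{lem:F0} is already a reserve. Only~\ref{R2} needs proof.

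Write $\nu_x(A)=\Prob_x(X_L\in A)$. If $y\in B_3(x)$, then $B_\rho(y)\subseteq B_{\rho+3}(x)$, so the uniform distributions on these two balls are within $0.01$ in total variation. For $x'\in B_2(x)$, the measure $\nu_{x'}$ is a mixture of uniform distributions on such balls $B_\rho(y)$. Therefore
\begin{equation}\label{eq:smooth}
|\nu_x(A)-\nu_{x'}(A)|\le0.02\qquad\text{for all $A\subseteq V$ and $x'\in B_2(x)$.}
\end{equation}

Fix $Y\subseteq V$ and disjoint $(F\cup Y)$-blocks $A_1,\dots,A_q$ of size at least $W$. Let $\Lambda$ consist of $Y$ and the vertices from which the walk hits $Y$ with probability at least $0.1$. By~\eqref{eq:hit}, $|\Lambda|\le11L|Y|$. If $x\notin F\cup\Lambda$, then the walk from $x$ stays in the component of $x$ in $G-(F\cup Y)$ with probability at least $0.85$. For such $x$, we thus have
\begin{equation}\label{eq:sides}
\nu_x(A_h)\ge0.85\ \text{ if }x\in A_h,\qquad \nu_x(A_h)\le0.15\ \text{ if }x\notin A_h.
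\end{equation}

At most $|\Lambda|/W$ of the blocks are contained in $\Lambda$. Suppose that at least two are not, and let $A_h$ be any one of those. By~\eqref{eq:sides}, the function $x\mapsto\nu_x(A_h)$ takes a value at least $0.85$ and a value at most $0.15$. Since $G$ is connected, \eqref{eq:smooth} yields a vertex $z$ with $\nu_z(A_h)\in[0.49,0.51]$, and then $\nu_x(A_h)\in[0.47,0.53]$ for all $x\in B_2(z)$. By~\eqref{eq:sides}, we get $B_2(z)\setminus F\subseteq\Lambda$. The codegree bound gives
\[
|B_2(z)\setminus F|\ge\frac{d(d-2d/\gamma-1)}{\lambda}\ge W.
\]
So at least $W$ vertices $x\in\Lambda$ satisfy $\nu_x(A_h)\ge0.47$. A given vertex satisfies this for at most two indices $h$, so at most $2|\Lambda|/W$ blocks are not contained in $\Lambda$. In every case,
\[
q\le1+\frac{3|\Lambda|}{W}\le1+\frac{132L|Y|}{d\gamma^{20}}\le1+\frac{|Y|}{d\gamma^5}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:end}

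We have proved Conjecture~\ref{conj:IZ} for two deterministic classes of graphs of large degree, with no restriction on the number of vertices. Each result suggests a further question.

The codegree bound makes second neighbourhoods much larger than $d$, and this is the source of all the slack in our counting. Our method therefore says nothing about graphs such as powers of cycles, in which large sets can have only $d$ neighbours.

\begin{question}
Does Conjecture~\ref{conj:IZ} hold for all vertex-transitive graphs?
\end{question}

Condition~\ref{R2} resembles toughness. A toughness estimate for vertex-transitive graphs plays a similar role in the sprinkling arguments of Christoph, Hunter and Sudakov~\cite{CHS}. Theorem~\ref{thm:reserve} only needs this property at a scale polylogarithmically above $d$. The polynomial bound in~\eqref{eq:iso} arises from the repair in Lemma~\ref{lem:repair}, where each vertex released from $F_0$ blocks up to $d^2$ others. This loss may well be avoidable.

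\begin{question}
Is there a constant $C$ such that the following holds for large $d$? If $G$ is a $d$-regular graph with codegrees at most $d/(\log d)^C$, and no set of fewer than $d(\log d)^C$ vertices separates two sets of size at least $d$, then $G$ contains $d$ ISTs rooted at any vertex.
\end{question}

\begin{thebibliography}{99}

\bibitem{AB} R.~Aharoni and E.~Berger, \emph{The intersection of a matroid and a simplicial complex}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4895--4917.

\bibitem{AS} N.~Alon and J.~H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{BS} L.~Babai and M.~Szegedy, \emph{Local expansion of symmetrical graphs}, Combin. Probab. Comput. \textbf{1} (1992), 1--11.

\bibitem{CGGHK} K.~Censor-Hillel, M.~Ghaffari, G.~Giakkoupis, B.~Haeupler and F.~Kuhn, \emph{Tight bounds on vertex connectivity under sampling}, ACM Trans. Algorithms \textbf{13} (2017).

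\bibitem{CGK} K.~Censor-Hillel, M.~Ghaffari and F.~Kuhn, \emph{A new perspective on vertex connectivity}, Proc. SODA 2014, 546--561.

\bibitem{CWF} B.~Cheng, D.~Wang and J.~Fan, \emph{Independent spanning trees in networks: a survey}, ACM Comput. Surv. \textbf{55} (2023).

\bibitem{CM} J.~Cheriyan and S.~N. Maheshwari, \emph{Finding nonseparating induced cycles and independent spanning trees in 3-connected graphs}, J. Algorithms \textbf{9} (1988), 507--537.

\bibitem{CHS} M.~Christoph, Z.~Hunter and B.~Sudakov, \emph{Thinning and sprinkling: from robust sampling to almost Hamiltonicity}, arXiv:2609.30165.

\bibitem{CSC} T.~Coulhon and L.~Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoam. \textbf{9} (1993), 293--314.

\bibitem{CLY} S.~Curran, O.~Lee and X.~Yu, \emph{Finding four independent trees}, SIAM J. Comput. \textbf{35} (2006), 1023--1058.

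\bibitem{DFKPY} N.~Dragani\'c, K.~Frankston, M.~Krivelevich, A.~Pokrovskiy and L.~Yepremyan, \emph{On independent spanning trees in random and pseudorandom graphs}, arXiv:2509.26401.

\bibitem{DK} N.~Dragani\'c and M.~Krivelevich, \emph{Disjoint connected dominating sets in pseudorandom graphs}, arXiv:2410.16072.

\bibitem{Hax} P.~E. Haxell, \emph{A condition for matchability in hypergraphs}, Graphs Combin. \textbf{11} (1995), 245--248.

\bibitem{HLMPW} L.~Hollom, L.~Lichev, A.~Mond, J.~Portier and Y.~Wang, \emph{Approximate Itai-Zehavi conjecture for random graphs}, arXiv preprint, 2025.

\bibitem{Huck} A.~Huck, \emph{Independent trees in planar graphs}, Graphs Combin. \textbf{15} (1999), 29--77.

\bibitem{IR} A.~Itai and M.~Rodeh, \emph{The multi-tree approach to reliability in distributed networks}, Inform. and Comput. \textbf{79} (1988), 43--59.

\bibitem{KPHWC} S.-S. Kao, K.-J. Pai, S.-Y. Hsieh, R.-Y. Wu and J.-M. Chang, \emph{Amortized efficiency of constructing multiple independent spanning trees on bubble-sort networks}, J. Comb. Optim. \textbf{38} (2019), 972--986.

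\bibitem{Mes} R.~Meshulam, \emph{Domination numbers and homology}, J. Combin. Theory Ser. A \textbf{102} (2003), 321--330.

\bibitem{YTCW} J.-S. Yang, S.-M. Tang, J.-M. Chang and Y.-L. Wang, \emph{Parallel construction of optimal independent spanning trees on hypercubes}, Parallel Comput. \textbf{33} (2007), 73--79.

\bibitem{IZ} A.~Zehavi and A.~Itai, \emph{Three tree-paths}, J. Graph Theory \textbf{13} (1989), 175--188.

\end{thebibliography}

\end{document}
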